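\documentclass[1p]{elsarticle}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{frontmatter}

\title{On the maximum number of copies of a graph in a $K_{r+1}$-free graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lidick\'y and Murphy conjectured that if $H$ has $v<r$ vertices, then the Tur\'an graph has the most copies of $H$ among large $K_{r+1}$-free graphs. We prove this for every chordal graph $H$, and for every graph $H$ when the host graph is $r$-partite. In both results the bound on $r$ is optimal up to an additive term $O(\log v/\log\log v)$.
\end{abstract}

\end{frontmatter}

In \cite{LM}, Lidick\'y and Murphy proposed the following extension of Tur\'an's theorem, which we state as in \cite{MNNRW}. If $H$ is a graph on $v$ vertices, $r\ge v+1$ and $n$ is large, then no $K_{r+1}$-free graph of order $n$ has more copies of $H$ than the Tur\'an graph $T_r(n)$. For small $r$ this can fail in two ways. The extremal graph may be $r$-partite with unequal parts, as happens for large stars \cite{BN}. It may also not be $r$-partite at all, as in the pentagon problem of Erd\H{o}s, solved by Grzesik \cite{G} and by Hatami, Hladk\'y, Kr\'al', Norine and Razborov \cite{HHKNR}. The conclusion is known for several special graphs, among them cliques \cite{Z} and, for $r\ge 3$, the pentagon \cite{LM}. For general $H$, Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek \cite{MNNRW} obtained it for $r\ge 300v^9$. This was improved to $r\ge 4v^3+11v^2$ by Yang \cite{Y}, to $r\ge 168e(H)$ by Wang, Kang and Zhao \cite{WKZ}, and to $r\ge Cv$ with an absolute constant $C$ by Zhao, Kang and Wang \cite{ZKW}.

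In this note, we work in the conjectured range, and in fact assume only $r\ge v$. We rule out the first kind of failure for every graph $H$. We rule out both kinds for all chordal graphs and for all graphs with no induced $2K_2$ or $P_4$ (Theorem~\ref{thm:exact}). We do not prove the whole conjecture. What remains is to show that, for the other graphs $H$, some extremal graph is $r$-partite.

We begin with notation. The neighbourhood of a vertex $u$ is $N(u)$, and $N(M)$ is the union of the neighbourhoods of the vertices in $M$. A graph is \textit{chordal} if it has no induced cycle of length at least four. We call a graph \textit{nested} if, for any two non-adjacent vertices, the neighbourhood of one contains the neighbourhood of the other. Equivalently, it has no induced $2K_2$ or $P_4$. Complete multipartite graphs and threshold graphs are nested.

For a graph $G$ and a probability distribution $\mu$ on $V(G)$, let
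$$t(H,G,\mu)=\sum_{\varphi}\prod_{u\in V(H)}\mu(\varphi(u)),$$
where the sum is over all homomorphisms $\varphi$ from $H$ to $G$. We write $t(H,G)$ if $\mu$ is uniform. When $G$ has $n$ vertices, the number of \textit{embeddings} (injective homomorphisms) of $H$ in $G$ is $t(H,G)n^v+O(n^{v-1})$. It is a fixed multiple of the number of copies of $H$.

All colourings below are proper and use the colours $0,1,\dots,r-1$. We write $c_i$ for the number of vertices of colour $i$ in a colouring $c$. Put
$$P_H(p_0,\dots,p_{r-1})=\sum_{c}\prod_{i=0}^{r-1}p_i^{c_i},\qquad \tau_r(H)=P_H\left(\frac1r,\dots,\frac1r\right),$$
where the sum is over the colourings of $H$. If $G$ is complete $r$-partite with parts of sizes $p_0n,\dots,p_{r-1}n$, then $t(H,G)=P_H(p)$. In particular, $\tau_r(H)$ is the limit density of $H$ in $T_r(n)$.

The plan is as follows. We first maximize $P_H$, by induction on the number of colours. Zykov's symmetrization \cite{Z} transfers the bound to $K_{r+1}$-free graphs when $H$ is nested. An entropy argument then passes from nested to chordal graphs. Finally, stability turns the density bounds into exact results.

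Everything rests on the following lemma. It says that, when there are at least as many colours as vertices, a colour which is forbidden somewhere is used no more than average.

\begin{lemma}\label{lem:colour}
Let $J$ be a graph on $m\le r$ vertices and let $S\subseteq V(J)$. Let $\mathcal A$ be the set of colourings of $J$ in which no vertex of $S$ has colour $0$. Then
$$\sum_{c\in\mathcal A}c_0\le \frac mr\,|\mathcal A|.$$
The inequality is strict if $m<r$ and $S\ne\emptyset$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Let $r\ge2$. The colours $1,\dots,r-1$ play symmetric roles and $c_0+\dots+c_{r-1}=m$. So it is enough to show that
\begin{equation}\label{eq:swap}
\sum_{c\in\mathcal A}(c_0-c_1)\le 0,
\end{equation}
with strict inequality in the stated case.

Exchanging the colours $0$ and $1$ is an involution on the members of $\mathcal A$ in which colour $1$ does not appear on $S$. These colourings therefore contribute $0$ to (\ref{eq:swap}).

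Group the remaining colourings according to the set $B$ of vertices of colour $1$. This set meets $S$, so $|B|\ge1$. The group of $B$ consists of the colourings of $J-B$ with the other $r-1$ colours in which $0$ does not appear on $S\setminus B$. As $m-|B|\le r-1$, the induction hypothesis shows that the average of $c_0$ over the group is at most
\begin{equation}\label{eq:group}
\frac{m-|B|}{r-1}\le 1\le |B|=c_1 .
\end{equation}
This proves (\ref{eq:swap}).

If $m<r$ and $S\neq\emptyset$, we can give the vertices of $J$ distinct non-zero colours so that colour $1$ appears on $S$. Hence some group is non-empty, and the first inequality in (\ref{eq:group}) is strict for it.
\end{proof}

The number $P_H(p)$ is the probability that a random assignment of colours, chosen independently with distribution $p$, is proper. Maximizing it is the generalized birthday problem studied by Fadnavis \cite{F1,F2}. She showed that the uniform distribution is optimal for claw-free graphs, for stars with fewer than $r$ leaves, and when $r$ is large in terms of the maximum degree. We show that $r\ge v-1$ suffices for every graph.

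\begin{theorem}\label{thm:weights}
Let $H$ be a graph on $v\le r+1$ vertices. Then $P_H(p)\le\tau_r(H)$ for every probability vector $p=(p_0,\dots,p_{r-1})$.

If $v\le r$ and $H$ has an edge, then equality holds only for the uniform vector, and at that vector
\begin{equation}\label{eq:hessian}
\partial_0^2P_H<\partial_0\partial_1P_H .
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $r$. There is nothing to prove if $r=1$ or $v=0$, so let $r\ge2$ and $m=v-1\ge0$.

For $u\in V(H)$, let $\mathcal A_u$ be the set of colourings of $H-u$ in which colour $0$ does not appear on $N(u)$. They correspond to the colourings of $H$ in which $u$ has colour $0$. Thus $|\mathcal A_u|=r^m\tau_r(H)$ and
\begin{equation}\label{eq:partial}
\partial_0P_H(p)=\sum_{u\in V(H)}\sum_{c\in\mathcal A_u}\prod_{i=0}^{r-1}p_i^{c_i}.
\end{equation}

Fix $u$. For $M\subseteq V(H-u)$, let $a(M)$ be the number of members of $\mathcal A_u$ which give colour $0$ to every vertex of $M$. If $a(M)>0$, these are in bijection with the colourings of $H-u-M$ in which $0$ does not appear on $N(M\cup\{u\})$. Hence Lemma~\ref{lem:colour} gives
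$$\sum_{w\in V(H-u)\setminus M}a(M\cup\{w\})\le\frac{m-|M|}{r}\,a(M),$$
and this also holds if $a(M)=0$. Put $a_j=\sum_{|M|=j}a(M)$. Summing over $M$, we obtain $(j+1)a_{j+1}\le (m-j)a_j/r$, and so
\begin{equation}\label{eq:moments}
a_j\le\binom mj r^{-j}|\mathcal A_u|\qquad\mbox{for }0\le j\le m.
\end{equation}

Let $p$ be a probability vector maximizing $P_H$. By symmetry we may assume that $p_0$ is its largest coordinate. Put $b=(1-p_0)/(r-1)$, so that $p_0\ge b\ge0$. The derivatives $\partial_iP_H(p)$ are equal for all $i$ with $p_i>0$, and $P_H$ is homogeneous of degree $v$. By Euler's identity,
$$\partial_0P_H(p)=vP_H(p).$$

In (\ref{eq:partial}), collect the terms with a given $u$ and a given set $I$ of vertices of colour $0$ in $H-u$. Their sum is $p_0^{|I|}P_{H-u-I}(p_1,\dots,p_{r-1})$. The graph $H-u-I$ has at most $r$ vertices. By the induction hypothesis and homogeneity, the sum does not decrease if each of $p_1,\dots,p_{r-1}$ is replaced by $b$. Therefore
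$$vP_H(p)\le\sum_{u\in V(H)}\sum_{c\in\mathcal A_u}p_0^{c_0}b^{m-c_0}.$$
Expanding $p_0^{c_0}=(b+(p_0-b))^{c_0}$ and using (\ref{eq:moments}), we get for each $u$
\begin{align*}
\sum_{c\in\mathcal A_u}p_0^{c_0}b^{m-c_0}&=\sum_{j=0}^m a_j(p_0-b)^jb^{m-j}\\
&\le|\mathcal A_u|\left(b+\frac{p_0-b}{r}\right)^m=|\mathcal A_u|\,r^{-m}=\tau_r(H).
\end{align*}
Hence $P_H(p)\le\tau_r(H)$.

Now suppose that $v\le r$ and that $H$ has a vertex $u$ with $N(u)\ne\emptyset$. Then $P_H(p)=\tau_r(H)>0$, which forces $b>0$. By the last part of Lemma~\ref{lem:colour}, inequality (\ref{eq:moments}) is strict for this $u$ and $j=1$. Equality in the calculation above thus requires $p_0=b$, that is, $p_0=1/r$. As $p_0$ is the largest coordinate, $p$ is uniform.

Finally, by (\ref{eq:partial}), at the uniform vector we have
$$\partial_0^2P_H-\partial_0\partial_1P_H=r^{2-v}\sum_{u\in V(H)}\sum_{c\in\mathcal A_u}(c_0-c_1).$$
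By (\ref{eq:swap}), every inner sum is at most $0$, and it is negative if $N(u)\neq\emptyset$.
\end{proof}

Taking $p=(0,\frac1{r-1},\dots,\frac1{r-1})$ gives $\tau_{r-1}(H)\le\tau_r(H)$. So Theorem~\ref{thm:weights} contains Dong's theorem \cite{D} that this inequality holds for $r\ge v$, which settled the `shameful conjecture' of Bartels and Welsh.

Suppose that $v\le r$ and $H$ has an edge. By (\ref{eq:hessian}) and symmetry, the Hessian of $P_H$ at the uniform vector is negative definite on the hyperplane of vectors with sum zero. Taylor's formula near that vector and compactness away from it give an $\varepsilon>0$ such that, for every probability vector $p$,
\begin{equation}\label{eq:gap}
P_H(p)\le\tau_r(H)-\varepsilon\sum_{i}\left(p_i-\frac1r\right)^2=\tau_r(H)-\varepsilon\left(1-\frac1r-P_{K_2}(p)\right).
\end{equation}

We now turn to arbitrary $K_{r+1}$-free graphs. Entropy has been used to count homomorphisms of chordal graphs by Kopparty and Rossman \cite{KR}. The new point below is the choice of the clique from which the graph is built up.

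\begin{theorem}\label{thm:density}
Let $r\ge2$ and let $H$ be a nested or chordal graph on $v\le r+1$ vertices. Then $t(H,G)\le\tau_r(H)$ for every $K_{r+1}$-free graph $G$.

If $v\le r$ and $H$ has an edge, then there is an $\varepsilon>0$ such that every $K_{r+1}$-free graph $G$ satisfies
\begin{equation}\label{eq:stable}
t(H,G)\le\tau_r(H)-\varepsilon\left(1-\frac1r-t(K_2,G)\right).
\end{equation}
\end{theorem}

\begin{proof}
First let $H$ be nested. Take $\varepsilon=0$ for the first statement, and $\varepsilon$ as in (\ref{eq:gap}) for the second. Consider
$$f(\mu)=t(H,G,\mu)-\varepsilon\, t(K_2,G,\mu).$$
Let $x$ and $y$ be distinct non-adjacent vertices of positive weight. Keep all other weights and the sum $\sigma=\mu(x)+\mu(y)$ fixed. We claim that $f$ is a convex function of $z=\mu(x)\in[0,\sigma]$.

The term $t(K_2,G,\mu)$ is affine in $z$. Group the homomorphisms from $H$ to $G$ according to the set $I$ of vertices sent to $\{x,y\}$, which is independent, and the restriction $\varphi$ to $H-I$. For $u\in I$, let $L_u$ be the set of those vertices of $\{x,y\}$ which are adjacent to all of $\varphi(N(u))$. The group contributes a non-negative constant times $\prod_{u\in I}\mu(L_u)$. Since $H$ is nested, the sets $L_u$ form a chain under inclusion, so $\{x\}$ and $\{y\}$ do not both occur among them. The contribution is thus a non-negative multiple of a power of $z$ or of a power of $\sigma-z$. This proves the claim.

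Consequently, we can remove $x$ or $y$ from the support of $\mu$ without decreasing $f$. Starting from the uniform distribution and repeating this step, we reach a distribution supported on a clique, which has at most $r$ vertices. Hence
$$t(H,G)-\varepsilon\, t(K_2,G)\le P_H(p)-\varepsilon P_{K_2}(p)$$
for some probability vector $p$. Both statements now follow from Theorem~\ref{thm:weights} and (\ref{eq:gap}).

We record one special case. Let $n=|V(G)|$, and for $0\le k\le r$ put $\kappa_k=\prod_{i=0}^{k-1}(1-i/r)$. For a tuple $Q$ of vertices of $G$, let $d(Q)$ be the number of their common neighbours, with $d(\emptyset)=n$. A clique of order $k$ completely joined to an independent set of order $r+1-k$ is a nested graph on $r+1$ vertices. Therefore
\begin{equation}\label{eq:split}
\sum_{Q}d(Q)^{r+1-k}\le\kappa_k\left(1-\frac kr\right)^{r+1-k}n^{r+1},
\end{equation}
where the sum is over the ordered cliques $Q$ of order $k$ in $G$.

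Now let $H$ be chordal, and suppose that $t(H,G)>0$. Then every clique of $H$ has at most $r$ vertices. Let $X=(X_u)_{u\in V(H)}$ be a uniformly random homomorphism from $H$ to $G$. Write $X_K$ for its restriction to a set $K$, and $h$ for the Shannon entropy. For a clique $K$ of $H$ of order $k\ge0$, define
$$\rho(K)=\frac{\log(\kappa_kn^k)-h(X_K)}{r+1-k}.$$

Suppose that the vertices of $K$ have a common neighbour in $H$. Then $k\le r-1$, and $d(X_K)\geq 1$ always holds. If $q$ denotes the distribution of $X_K$, Jensen's inequality gives
$$h(X_K)+(r+1-k)\,\E\log d(X_K)=\E\log\frac{d(X_K)^{r+1-k}}{q(X_K)}\le\log\sum_Q d(Q)^{r+1-k}.$$
Together with (\ref{eq:split}), this yields
\begin{equation}\label{eq:step}
\E\log d(X_K)\le\log\left(\left(1-\frac kr\right)n\right)+\rho(K).
\end{equation}

Choose a clique $K^*$ of $H$, possibly empty, for which $\rho(K^*)$ is largest. Denote this value by $\rho^*$ and put $k^*=|K^*|$. We have $\rho^*\ge\rho(\emptyset)=0$.

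By a theorem of Dirac \cite{Di}, a chordal graph which is not complete has two non-adjacent vertices whose neighbourhoods are cliques. At least one of them lies outside any given clique. So we can delete the vertices outside $K^*$ one at a time, in such a way that the current neighbourhood of each deleted vertex is a clique. Reversing the order, we obtain an ordering of $V(H)$ which begins with $K^*$ and in which the earlier neighbours of each $u\notin K^*$ form a clique $K^u$. Let $k_u=|K^u|$. Colouring the vertices in this order shows that
$$\tau_r(H)=\kappa_{k^*}\prod_{u\notin K^*}\left(1-\frac{k_u}{r}\right).$$

Given the images of the earlier vertices, $X_u$ has at most $d(X_{K^u})$ possible values. By the chain rule and (\ref{eq:step}),
\begin{align*}
\log\big(t(H,G)n^v\big)=h(X)&\le h(X_{K^*})+\sum_{u\notin K^*}\E\log d(X_{K^u})\\
&\le\log\big(\tau_r(H)n^v\big)-(r+1-k^*)\rho^*+(v-k^*)\rho^* .
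\end{align*}
That is,
\begin{equation}\label{eq:chordal}
t(H,G)\le\tau_r(H)\,e^{-(r+1-v)\rho^*},
\end{equation}
which proves the first statement.

For the second, let $s=t(K_2,G)/(1-1/r)$ and $\gamma=(r+1-v)/(r-1)$, so that $0<\gamma\le1$. If $K$ is an edge of $H$, then $h(X_K)\le\log(t(K_2,G)n^2)$. Hence $\rho^*\ge-(\log s)/(r-1)$, and (\ref{eq:chordal}) gives
$$t(H,G)\le\tau_r(H)\,s^{\gamma}\le\tau_r(H)\big(1-\gamma(1-s)\big).$$
These inequalities also hold if $t(H,G)=0$. This is (\ref{eq:stable}) with $\varepsilon=\gamma\tau_r(H)/(1-1/r)$.
\end{proof}

The exact results follow from Theorems~\ref{thm:weights} and~\ref{thm:density}. The route from stability to an exact result is a standard one; for subgraph counts it was used by Gerbner \cite{Ge}.

\begin{theorem}\label{thm:exact}
Let $H$ be a graph on $v\le r$ vertices with at least one edge, and let $n$ be sufficiently large.
\begin{itemize}
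\item[\rm (i)] Among $r$-partite graphs of order $n$, the Tur\'an graph $T_r(n)$ is the only one with the maximum number of copies of $H$.
\item[\rm (ii)] If every component of $H$ is chordal or nested, the same holds among $K_{r+1}$-free graphs of order $n$.
\end{itemize}
\end{theorem}

\begin{proof}
All asymptotic notation refers to $n\to\infty$ with $H$ and $r$ fixed.

(i) The number of embeddings of $H$ in the complete $r$-partite graph with parts of sizes $n_0,\dots,n_{r-1}$ is
$$F(n_0,\dots,n_{r-1})=\sum_c\prod_{i=0}^{r-1}n_i(n_i-1)\cdots(n_i-c_i+1),$$
where the sum is over the colourings of $H$. This is a symmetric polynomial whose part of highest degree is $P_H$. Let $n_0,\dots,n_{r-1}$ be non-negative integers with sum $n$ which maximize $F$. By (\ref{eq:gap}), each of them is $n/r+o(n)$.

Suppose that two of them differ by at least $2$, say $n_0\ge n_1+2$. Put $\sigma=(n_0+n_1)/2$, $\delta=(n_0-n_1)/2$ and
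$$g(z)=F(\sigma+z,\sigma-z,n_2,\dots,n_{r-1}).$$
The polynomial $g$ is even. For $|z|\le\delta$ we have
$$g''(z)=\big(2\,\partial_0^2P_H-2\,\partial_0\partial_1P_H+o(1)\big)n^{v-2},$$
with the derivatives evaluated at the uniform vector. This is negative by (\ref{eq:hessian}). Hence $g(\delta-1)>g(\delta)$, a contradiction.

So $T_r(n)$ is the unique maximizer among complete $r$-partite graphs. Every $r$-partite graph is a spanning subgraph of a complete one, and every edge of $T_r(n)$ lies in a copy of $H$. This proves (i).

(ii) Both $t(H,G)$ and $\tau_r(H)$ are multiplicative over the components of $H$. By Theorem~\ref{thm:density}, inequality (\ref{eq:stable}) therefore holds for $H$ with some $\varepsilon>0$. Let $G$ be a $K_{r+1}$-free graph of order $n$ with the maximum number of copies of $H$. In view of (i), it suffices to show that $G$ is $r$-partite.

Comparing $G$ with $T_r(n)$ gives $t(H,G)\ge\tau_r(H)-o(1)$. By (\ref{eq:stable}), $G$ has at least $(1-1/r-o(1))n^2/2$ edges. The Erd\H{o}s--Simonovits stability theorem \cite{S} says that such a $K_{r+1}$-free graph differs in $o(n^2)$ edges from a copy of $T_r(n)$ on the same vertex set. Let $V_0,\dots,V_{r-1}$ be the parts of this copy.

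For $x\in V(G)$, let $\lambda(x)$ be the number of embeddings of $H$ whose image contains $x$. Replacing $x$ by a non-adjacent twin of another vertex $y$ keeps the graph $K_{r+1}$-free. It increases the number of embeddings by at least $\lambda(y)-\lambda(x)-O(n^{v-2})$. Since $G$ is extremal, all values of $\lambda$ are within $O(n^{v-2})$ of their average. Thus
\begin{equation}\label{eq:vertex}
\lambda(x)\ge\big(v\tau_r(H)-o(1)\big)n^{v-1}\qquad\mbox{for every }x\in V(G).
\end{equation}

Fix $x$ and put $\alpha_i=|N(x)\cap V_i|/|V_i|$. The estimates below are uniform in $x$. The set $N(x)$ contains no $K_r$, and only $o(n^2)$ pairs from different parts are non-adjacent. Hence $\prod_i\alpha_i=o(1)$, and we may assume that $\alpha_0=o(1)$. Counting the embeddings according to the vertex $u$ sent to $x$, we obtain
$$\frac{\lambda(x)}{n^{v-1}}=r^{1-v}\sum_{u\in V(H)}\sum_{c\in\mathcal A_u}\prod_{w\in N(u)}\alpha_{c(w)}+o(1),$$
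with $\mathcal A_u$ as in the proof of Theorem~\ref{thm:weights}. Each product is at most $1$, and there are $vr^{v-1}\tau_r(H)$ of them. By (\ref{eq:vertex}), each product is $1-o(1)$. As $v\le r$ and $H$ has an edge, every $\alpha_i$ with $i\ge1$ is a factor of one of these products. So $\alpha_i=1-o(1)$ for all $i\ge1$.

It follows that the minimum degree of $G$ is at least $(1-1/r-o(1))n$, which exceeds $\frac{3r-4}{3r-1}n$. By the theorem of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}, a $K_{r+1}$-free graph with minimum degree greater than $\frac{3r-4}{3r-1}n$ is $r$-partite.
\end{proof}

We finish by showing that the bound on $r$ is almost best possible. Let $2\le\ell\le r/2$, and let $H$ be a clique of order $r-1$ completely joined to an independent set of order $\ell$. This graph is both chordal and nested, it has $v=r+\ell-1$ vertices, and
$$P_H(p)=(r-1)!\,\Big(\prod_i p_i\Big)\sum_i p_i^{\ell-1}.$$
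Take $p_0=\ell/r$ and let the other coordinates be equal. Keeping only the term $i=0$ of the sum, we get
$$\frac{P_H(p)}{\tau_r(H)}\ge\frac{\ell^{\ell}}{r}\left(1-\frac{\ell-1}{r-1}\right)^{r-1}\ge\frac{\ell^{\ell}e^{-2\ell}}{r}.$$
The right-hand side exceeds $1$ for a suitable $\ell=(1+o(1))\log r/\log\log r$. Thus both parts of Theorem~\ref{thm:exact} can fail when $r=v-(1+o(1))\log v/\log\log v$.

\end{document}
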